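# Flips and Frattini subgroups: a short proof of the Goffer–Osin–Rybak theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goffer, Osin and Rybak proved that the Frattini subgroup of a countable general type group of isometries of a hyperbolic space has bounded orbits. We give a short proof from the definitions. It uses one commutator $f$ and the explicit elements $f^ix_if^i$, and it needs no theory of loxodromic isometries, no classification of actions and no inductive construction. We also shorten their construction of lacunary hyperbolic groups with a prescribed Frattini quotient.

## 1. Introduction

The *Frattini subgroup* $\Phi(G)$ is the intersection of all maximal subgroups of $G$, or $G$ itself if there are none. It is normal in $G$.

Let $S$ be a Gromov hyperbolic space, not necessarily proper or geodesic. A subgroup $G\le\operatorname{Isom}(S)$ is of *general type* if its limit set $\Lambda\subseteq\partial S$ has at least three points and $G$ fixes no point of $\partial S$. Our main purpose is to reprove the following result.

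**Theorem A** (Goffer–Osin–Rybak [GOR, Theorem 1.2]). *If $G\le \operatorname{Isom}(S)$ is countable and of general type, then $\Phi(G)$ has bounded orbits in $S$. In particular, $|G:\Phi(G)|=\infty$.*

### Previous work

Earlier results of this kind treat free products (Higman–Neumann [HN]), subgroups of hyperbolic groups (Kapovich [K]), countable convergence groups and countable groups acting on trees (Gelander–Glasner [GG]), and countable acylindrically hyperbolic groups (Hull [H]).

As noted in [GOR], Theorem A can be derived from the primitivity criterion [GG, Theorem 3.3]. The direct proof in [GOR] is shorter, and is the simplest one I know of. It quotes three results:

1. a general type group contains two independent loxodromic elements;
2. loxodromic elements have north–south dynamics;
3. a normal subgroup with unbounded orbits is again of general type [Os, Theorem 4.5].

It then builds an infinite ping-pong table by induction. Each stage chooses two new loxodromic elements, four neighbourhoods and two large powers, while keeping room for all later stages.

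### What is new

The proof below uses none of the results 1–3, and it replaces the induction by a formula. It rests on the following notion.

**Definition.** Let $G$ act on a set $Z$, let $U\subseteq Z$, and write $U^c=Z\setminus U$. An element $x\in G$ is a *flip* of $U$ if $x(U^c)\subseteq U$.

The condition says that $x(U^c)\cap U^c=\varnothing$, so the inverse of a flip of $U$ is a flip of $U$.

**Theorem B.** *Let a countable group $G$ act by homeomorphisms on a Hausdorff space $Z$ with at least three points. If every nonempty open subset of $Z$ has a flip, then $\Phi(G)$ acts trivially on $Z$.*

The key observation is that the flips of a *single* open set $U$ generate $G$. So we do not have to fit a ping-pong table to arbitrary generators one at a time. All our generators have the same dynamics, and the translates of $U$ under one cyclic subgroup form the whole table.

Section 2 proves Theorem B. Section 3 deduces Theorem A by two short estimates with Gromov products. These sections assume only the definition and basic topology of the Gromov boundary.

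Theorem B also applies outside hyperbolic geometry. For example, it covers minimal, extremely proximal actions on compact Hausdorff spaces in the sense of Glasner [Gl]. I have not seen it stated before.

Section 4 is independent of the rest. It gives a shorter proof of the other theorem in the introduction of [GOR], from the same external tools as the original.

### Credit for ideas

Choosing ping-pong generators in prescribed cosets to obtain maximal subgroups goes back to Margulis and Soifer [MS]. The version with double cosets is used in [GG] and [GOR]. The word "flip" and the idea of Lemma 1 come from the Flipping Lemma of Caprace and Sageev for cube complexes [CS, Theorem 4.1]. The statements of Lemmas 1 and 2 follow from the standard theory of actions on hyperbolic spaces (see [DSU]). We prove them directly so that this theory is not needed.

## 2. Proof of Theorem B

Suppose that some $a\in\Phi(G)$ moves a point $p\in Z$. By separating $p$, $ap$ and a third point, we find nonempty open sets $W$ and $U$ such that $W$, $aW$ and $U$ are pairwise disjoint.

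**Step 1. There is $f\in\Phi(G)$ such that the sets $U_i=f^iU$, $i\in\mathbb Z$, are pairwise disjoint.**

Let $w$ be a flip of $W$ and put $f=w^{-1}awa^{-1}$. Then $f\in\Phi(G)$, because $\Phi(G)$ is normal. Each arrow in
$$
U\cup W\xrightarrow{\ a^{-1}\ }W^c\xrightarrow{\ w\ }W\xrightarrow{\ a\ }W^c\xrightarrow{\ w^{-1}\ }W
$$
maps one set into the next, so $f(U\cup W)\subseteq W$. For every $k\ge1$, the set $f^kU$ therefore lies in $W$ and is disjoint from $U$. The claim follows.

**Step 2. The flips of $U$ generate $G$.**

Let $g\in G$. Suppose first that $V=U\cap gU$ is nonempty, and let $x$ be a flip of $V$. Both $U^c$ and $g(U^c)$ lie in $V^c$, and $x$ maps $V^c$ into $V\subseteq U$. So $x$ and $xg$ are flips of $U$, and $g=x^{-1}(xg)$.

If $U\cap gU=\varnothing$, let $z$ be a flip of $U$. Then $zgU\subseteq U$, so the first case applies to $zg$, and $g=z^{-1}(zg)$.

**Step 3. Some maximal subgroup of $G$ omits $f$.**

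Since $G$ is countable, we can list the flips of $U$ as $x_2,x_3,\dots$, with repetitions allowed. The numbering starts at $2$ on purpose. Put $x_{-i}=x_i^{-1}$ and
$$
y_i=f^{\,i}x_if^{\,i}\qquad(|i|\ge2).
$$
Then $y_{-i}=y_i^{-1}$. Let $H$ be the subgroup generated by the $y_i$. By Step 2, $\langle H,f\rangle=G$.

If $i+j\neq0$, then $U_{i+j}\subseteq U^c$, and hence
$$
y_iU_j=f^ix_iU_{i+j}\subseteq f^iU=U_i .
$$
Every nontrivial element of $H$ is a product $y_{i_1}\cdots y_{i_m}$ with $i_k+i_{k+1}\ne0$ for all $k<m$. Applying the factors from right to left, we see that this element maps $U_0$ into $U_{i_1}$, where $|i_1|\ge2$. But $f$ maps $U_0$ onto $U_1$. Thus $f\notin H$.

By Zorn's lemma, there is a subgroup $M\supseteq H$ that is maximal subject to $f\notin M$. Every strictly larger subgroup contains $H$ and $f$, and so equals $G$. Thus $M$ is a maximal subgroup of $G$ that omits $f$. This contradicts $f\in\Phi(G)$. ∎

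## 3. Proof of Theorem A

### Conventions

We use the usual definitions; see [DSU, Chapter 3]. Fix $o\in S$ and write $|g|=d(o,go)$. The Gromov product is
$$
(p,q)_s=\tfrac12\big(d(p,s)+d(q,s)-d(p,q)\big).
$$
Hyperbolicity means that, for some $\delta\ge 0$, inequality (1) below holds for all points of $S$.

A sequence $(p_i)$ in $S$ *converges at infinity* if $(p_i,p_j)_o\to\infty$. Two such sequences $(p_i)$ and $(q_j)$ are *equivalent* if $(p_i,q_j)_o\to\infty$. The boundary $\partial S$ is the set of equivalence classes.

For $p,q\in S\cup\partial S$, put $(p,q)_s=\inf\liminf_{i,j}(p_i,q_j)_s$. The infimum is over sequences representing $p$ and $q$, where a point of $S$ is represented by the constant sequence. This product is invariant under isometries and is finite for distinct boundary points.

The sets $\{p:(p,\xi)_o>R\}$ form a neighbourhood base at $\xi\in\partial S$. The boundary is Hausdorff, and isometries act on it by homeomorphisms. The limit set $\Lambda=\overline{Go}\cap\partial S$ is $G$-invariant.

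For $p,q,r\in S\cup\partial S$, $\xi\in\partial S$ and $s,t\in S$ we have
$$
(p,r)_s\ge\min\{(p,q)_s,(q,r)_s\}-\delta, \tag{1}
$$
$$
(p,q)_s\ge(p,q)_t-d(s,t), \tag{2}
$$
$$
(\xi,s)_t+(\xi,t)_s\ge d(s,t)-\delta. \tag{3}
$$
Inequalities (1) and (2) pass directly from $S$ to the limit. For (3), let $(p_i)$ and $(q_j)$ represent $\xi$. For large $i,j$ we have $(q_j,p_i)_t\ge d(s,t)\ge(p_i,s)_t$, so (1) gives
$$
(q_j,s)_t\ge(p_i,s)_t-\delta=d(s,t)-(p_i,t)_s-\delta .
$$
Taking lower limits and then infima proves (3).

### Two lemmas

**Lemma 1.** *If $G\le\operatorname{Isom}(S)$ fixes no point of $\partial S$, then every nonempty open subset of $\Lambda$ has a flip for the action of $G$ on $\Lambda$.*

*Proof.* Suppose that a nonempty open set $U\subseteq\Lambda$ has no flip, and put $B=\Lambda\setminus U$. Then any two $G$-translates of $B$ meet. We show that suitable translates shrink to a fixed point of $G$.

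Choose $\xi\in U$. Since $U$ is open, there is $C$ with $(\eta,\xi)_o\le C$ for all $\eta\in B$. Since $\xi\in\Lambda$, there are $g_n\in G$ such that the numbers $(g_n^{-1}o,\xi)_o$ exceed $C+\delta$ and tend to infinity. These numbers are at most $|g_n|$, so
$$
r_n:=|g_n|-C-2\delta\longrightarrow\infty .
$$
For $\eta\in B$, inequality (1) forces $(\eta,g_n^{-1}o)_o\le C+\delta$. Then (3) gives $(\eta,o)_{g_n^{-1}o}\ge r_n$. Applying $g_n$, we obtain
$$
(\zeta,g_no)_o\ge r_n\qquad\text{for all }\zeta\in g_nB. \tag{4}
$$

Now fix $h\in G$. For any $m$ and $n$, pick $\zeta\in g_mB\cap hg_nB$. By (4), we have $(\zeta,g_mo)_o\ge r_m$ and $(\zeta,hg_no)_{ho}\ge r_n$. By (2) and (1),
$$
(g_mo,\,hg_no)_o\ge\min\{r_m,\ r_n-|h|\}-\delta\longrightarrow\infty\qquad(m,n\to\infty).
$$
For $h=1$, this says that $(g_no)$ represents a point of $\partial S$. For general $h$, it says that $h$ fixes that point. This is a contradiction. ∎

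**Lemma 2.** *A group of isometries that fixes three distinct points $\xi_1,\xi_2,\xi_3\in\partial S$ has bounded orbits.*

*Proof.* Put $C=\max_{i\ne j}(\xi_i,\xi_j)_o$, and let $g$ be an element of the group. Then also $(\xi_i,\xi_j)_{go}\le C$ for $i\ne j$. By (1), at most one index $i$ satisfies $(\xi_i,go)_o>C+\delta$, and at most one satisfies $(\xi_i,o)_{go}>C+\delta$. Some index satisfies neither inequality. For that index, (3) gives $|g|\le2C+3\delta$. ∎

**Proof of Theorem A.** By Lemma 1, Theorem B applies to the action of $G$ on $\Lambda$. So $\Phi(G)$ fixes $\Lambda$ pointwise. Since $\Lambda$ has at least three points, $\Phi(G)$ has bounded orbits by Lemma 2.

If $\Phi(G)$ had finite index, then $Go$ would be a finite union of translates of the bounded set $\Phi(G)o$. Then $\Lambda$ would be empty, which is false. ∎

Countability was used only to list the flips in Step 3. The uncountable case, posed as Problem 4.1 in [GOR], is not addressed here.

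## 4. Lacunary hyperbolic groups

A finitely generated group is *lacunary hyperbolic* if one of its asymptotic cones is an $\mathbb R$-tree. Every hyperbolic group is lacunary hyperbolic.

**Theorem C** ([GOR, Theorem 1.3]). *Let $Q$ be a finitely generated group that is not finite cyclic and satisfies $\Phi(Q)=1$. Then there is an infinite lacunary hyperbolic group $L$ with $L/\Phi(L)\cong Q$.*

The proof in [GOR] starts with a Rips construction. It then carries a two-generated normal subgroup through an induction, together with finitely presented approximations of $Q$. It also uses the fact that retracts of lacunary hyperbolic groups are lacunary hyperbolic.

All of this can be omitted. We arrange only that no proper subgroup of $L$ maps onto $Q$, which is the usual definition of a Frattini cover. We use the same two external theorems as [GOR].

**(O)** *Let $G$ be a torsion-free hyperbolic group, $K\le G$ a non-cyclic subgroup, $t_1,\dots,t_m\in G$, and $E\subseteq G$ a finite set. Then there are $k_1,\dots,k_m\in K$ such that $G/\langle\!\langle t_1k_1,\dots,t_mk_m\rangle\!\rangle$ is torsion-free and hyperbolic, and the quotient map is injective on $E$.*

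This is the torsion-free case of Olshanskii's theorem [Ol, Theorem 2], in the form given by its proof on p. 403. See [GOR, Section 3] for a discussion of this formulation. We need it for only one subgroup at a time.

**(L)** (Olshanskii–Osin–Sapir [OOS, Theorem 1.1].) *Let $G_1\to G_2\to\cdots$ be epimorphisms, where $G_1$ is generated by a finite set $X$. Suppose that the Cayley graph of $G_i$ with respect to the image of $X$ is $\delta_i$-hyperbolic, that $G_i\to G_{i+1}$ is injective on the ball of radius $\rho_i$, and that $\delta_i/\rho_i\to0$. Then the direct limit is lacunary hyperbolic.*

We also use two textbook facts about a torsion-free hyperbolic group.

* Its retracts are hyperbolic, since they are finitely generated and undistorted [BH, III.H.1.9].
* The normalizer of a nontrivial cyclic subgroup is cyclic. Indeed, it is virtually cyclic by [BH, III.Γ.3.10], and torsion-free virtually cyclic groups are cyclic.

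**Proof of Theorem C.** By hypothesis, $Q\ne1$. If $Q$ is torsion-free and hyperbolic, take $L=Q$. Assume that it is not. Then $Q\not\cong\mathbb Z$, so $Q$ is non-cyclic.

Let $G_1$ be a free group with a finite basis $X$ and an epimorphism $\pi_1\colon G_1\to Q$. List the finitely generated subgroups of $G_1$ that map onto $Q$ as $H_1,H_2,\dots$. We construct torsion-free hyperbolic quotients $G_1\to G_2\to\cdots$, with compatible epimorphisms $\pi_i\colon G_i\to Q$, such that $H_i$ maps onto $G_{i+1}$. We identify elements of $X$ with their images.

Suppose that $G_i$ has been constructed, with hyperbolicity constant $\delta_i$. Let $H$ be the image of $H_i$ in $G_i$, and put $K=H\cap\ker\pi_i$. If $K=1$, then $H\cong Q$ is a retract of $G_i$. It is then torsion-free and hyperbolic, contrary to our assumption. So $K\ne1$. Since $K$ is normalized by the non-cyclic group $H$, it is non-cyclic.

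For each $x\in X$, choose $h_x\in H$ with $\pi_i(h_x)=\pi_i(x)$. Apply (O) to $K$, the elements $x^{-1}h_x$, and the ball of radius $i(\delta_i+1)$. This gives elements $k_x\in K$ and a torsion-free hyperbolic group
$$
G_{i+1}=G_i\big/\langle\!\langle\, x^{-1}h_xk_x : x\in X\,\rangle\!\rangle .
$$
The new relators lie in $\ker\pi_i$, so $\pi_i$ descends to an epimorphism $\pi_{i+1}$. They also put every generator $x$ in the image of $H$, so $H_i$ maps onto $G_{i+1}$. This completes the construction.

Let $L$ be the direct limit, with the induced epimorphism $\pi\colon L\to Q$. By (L), it is lacunary hyperbolic. It is torsion-free and nontrivial, hence infinite.

If a subgroup $M\le L$ maps onto $Q$, then its preimage in $G_1$ contains some $H_i$, because $Q$ is finitely generated. Hence $M=L$. It follows that every maximal subgroup of $L$ contains $\ker\pi$, since otherwise it would map onto $Q$. The maximal subgroups of $L$ are therefore exactly the preimages of those of $Q$. Thus $\Phi(L)=\pi^{-1}(\Phi(Q))=\ker\pi$, and $L/\Phi(L)\cong Q$. ∎
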